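\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hofiber}{\mathrm{hofiber}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Embbar}{\overline{Emb}}

\begin{document}
\title[Spherical knots and connected sum]{Spherical knots in $\R^n$ and the
homotopy orbits of connected sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turchin and Willwacher proved that for $n-m\geq 3$ the space of embeddings
modulo immersions of $S^m$ in $\R^n$ is the homotopy fiber of a map from
$S^{n-m-1}$ to the classifying space of its long analogue. We obtain this
theorem, with its explicit classifying map, by dividing the inclusion of
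embeddings into immersions by the action of long knots. The only knot complement
we need to know is that of the trivial knot.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the following pair of spaces of \emph{embeddings modulo
immersions}:
\begin{gather*}
\Embbar(S^m,\R^n):=\hofiber\bigl(\Emb(S^m,\R^n)\to\Imm(S^m,\R^n)\bigr),\\
\Embbar_\p(\R^m,\R^n):=
\hofiber\bigl(\Emb_\p(\R^m,\R^n)\to\Imm_\p(\R^m,\R^n)\bigr).
\end{gather*}
Embeddings and immersions are smooth, and $\p$ indicates agreement with the
linear inclusion $i\colon\R^m\subset\R^n$ away from a compact set. The base
points are the unit sphere of $\R^{m+1}\subset\R^n$ and the map $i$.

The second space is the better understood one. It carries a connected sum
product, and for $n-m\geq3$ it is an $(m+1)$-fold loop space~\cite{BW} whose
rational homotopy is computed by graph-complexes~\cite{AT,FTW}. Turchin and
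Willwacher~\cite{TW} recovered the first space from it by means of two maps. Let
$V$ be the Stiefel manifold of injective linear maps $\R^m\to\R^n$, based at $i$,
so that $\Imm_\p(\R^m,\R^n)\simeq\Omega^mV$. Delooping the fiber inclusion
$\Omega^{m+1}V\to\Embbar_\p(\R^m,\R^n)$ gives
\[
g\colon\Omega^m_0V\to B\Embbar_\p(\R^m,\R^n),
\]
where $\Omega^m_0V$ is the base component and $B$ refers to connected sum. The
clutching function of $TS^n$ gives a map $S^{n-1}\to\SO(n)\to V$, with adjoint
\[
h\colon S^{n-m-1}\to\Omega^m_0V.
\]
(Sign conventions can alter $g\circ h$ by a reflection of the sphere. This does
not affect its homotopy fiber, and we ignore such signs.)

\begin{thm}[{\cite[Theorem 1.1]{TW}}]\label{thm:main}
Let $n-m\geq3$. Then
\begin{equation}\label{eq:main}
\Embbar(S^m,\R^n)\simeq\hofiber\Bigl(S^{n-m-1}\xrightarrow{g\circ h}
B\Embbar_\p(\R^m,\R^n)\Bigr).
\end{equation}
Consequently $\pi_0\Embbar(S^m,\R^n)\cong\pi_0\Embbar_\p(\R^m,\R^n)$, and any
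two components of $\Embbar(S^m,\R^n)$ are equivalent.
\end{thm}

The statement about $\pi_0$ was extended by Gauniyal~\cite{Ga} to framed knots
and to knots in $S^n$. The only earlier proof of~\eqref{eq:main} known to us is
the one in~\cite{TW}. It starts from Budney and Cohen's description of a
spherical knot as a long knot with a point in its complement
\cite[Proposition~4.4]{BC}, and has four steps. First, every knot complement is
shown to be a homotopy sphere, by simple connectivity and Alexander duality.
Second, three models are compared in order to split the space of based spherical
knots as $\Emb_\p(\R^m,\R^n)\times S^{n-m-1}$. Third, the map from this product
to immersions is identified with a loop product. Fourth, the resulting homotopy
fiber is rearranged.

We keep the point in the complement and replace these four steps by one
principle: \emph{dividing a map by a grouplike monoid does not change its
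homotopy fiber}. The monoid $K$ of long knots acts on the space $P$ of long knots
with a point in the complement. Forgetting the point is an equivariant map
$P\to K$, so the homotopy quotient $P\hq K$ is the fiber over the trivial knot,
which is $\R^n\setminus\R^m\simeq S^{n-m-1}$. Dividing the inclusion of $P$ into
immersions by $K$ then produces the map in~\eqref{eq:main}.

The principle itself is classical. The quotient $\Omega^mV\hq K$, and its
description in Proposition~\ref{prop:orbits}(b), already appear in~\cite{TW},
where the theorem is also interpreted as computing a homotopy quotient of
$\Embbar(S^m,\R^n)$. Our contribution is to take the quotient before the homotopy
fiber, and to compute it from the map $P\to K$.

Section~\ref{s:proof} contains the proof. In Section~\ref{s:two} we note what
the same argument gives for $n-m=2$.

\section{Dividing by long knots}\label{s:proof}

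In this section $n>m\geq1$, and equivalences are weak homotopy equivalences. (For
$m=0$ the theorem only says that the space of pairs of distinct points in $\R^n$
is equivalent to $S^{n-1}$.)

\subsection{Classical facts}
We use the following results.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:fib} Restricting embeddings of a closed manifold to a compact
submanifold is a Serre fibration~\cite{Ce,Pa}. So is restricting immersions
$S^m\to\R^n$ to a closed $m$-disc~\cite{Sm,Hi}.
\item\label{F:SH} Let $F_0\colon\R^m\to\R^n$ be an immersion. The derivative is
an equivalence from the space of immersions equal to $F_0$ outside a compact set
to the space of maps $\R^m\to V$ equal to $dF_0$ outside a compact set
\cite{Sm,Hi,EM}.
\item\label{F:Hae} For $n-m\geq3$, connected sum makes
$\pi_0\Emb_\p(\R^m,\R^n)$ a group \cite{Ha}; see also \cite[Section~3]{Bu}.
\item\label{F:bar} Let $G$ be a topological monoid that is grouplike, meaning
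that $\pi_0G$ is a group. For a right $G$-space $Y$, let $Y\hq G$ be the bar
construction $B(Y,G,*)$. Then $Y\to Y\hq G\to BG$ is a homotopy fiber sequence,
$G\hq G$ is contractible, and $G\simeq\Omega BG$ naturally and
multiplicatively~\cite{May}.\footnote{Before forming bar constructions we replace
each space by the realization of its singular complex. This preserves products
and makes the unit nondegenerate.}
\end{enumerate}

\subsection{Knots with a marked point}
Regard $i$ as an inclusion of $S^m=\R^m\cup\{\infty\}$ in
$S^n=\R^n\cup\{\infty\}$. Let $S=S^{n-m-1}$ be the unit sphere of
$(\R^m)^\perp$, with base point $v_0=e_{m+1}$. Put
\begin{align*}
K&=\Emb_\p(\R^m,\R^n),\qquad I=\Imm_\p(\R^m,\R^n),\\
J&=\{(f,x)\mid f\in\Imm(S^m,S^n),\ f=i\text{ near }\infty,\
x\in\R^n\setminus f(S^m)\},\\
P&=\{(f,x)\in J\mid f\text{ is an embedding}\}.
\end{align*}
Each of these is topologized as the union of the subspaces $K_r,I_r,J_r,P_r$ in
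which $f=i$ on the disc $D_r=\{t\in S^m:|t|\geq r\}$. A compact family lies in
one such subspace.

We make connected sum strictly associative in the same way as for Moore loops.
Equip each element with a length $a\geq0$, and require:
\begin{itemize}
\item $f(t)=t$ unless $0<t_1<a$;
\item in $K$, $I$ and $P$, the first coordinate of $f(t)$ lies in $(0,a)$
whenever $t_1$ does;
\item in $P$ and $J$, $x_1\leq a$.
\end{itemize}
Any compact family satisfies these conditions once it is translated far enough in
the direction $e_1$ (in both source and target) and $a$ is taken large. Such
translations preserve the conditions if $a$ grows at least as fast. So forgetting
$a$ is an equivalence in all four cases. We use the same letters for both
versions, and drop $a$ when it plays no role.

Define $(f,a)\cdot(f',a')=(f\#f',a+a')$, where
\[
(f\#f')(t)=\begin{cases}f(t),&t_1\leq a,\\ f'(t-ae_1)+ae_1,&t_1\geq a.\end{cases}
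\]
This makes $K\subset I$ monoids with unit $(i,0)$. Their homotopy fiber
$\Embbar_\p(\R^m,\R^n)$ is then a monoid under pointwise multiplication of paths.
The same formula, with $x$ left in place, defines right actions of $K$ on $P$ and
$J$, since the new summand lies beyond the hyperplane $y_1=a$. We obtain
$K$-equivariant maps
\[
K\xleftarrow{\ q\ }P\hookrightarrow J\xleftarrow{\ j\ }I,
\qquad q(f,a,x)=(f,a),\quad j(f,a)=(f,a,v_0).
\]
Finally, define $s\colon S\to P\subset J$ by $s(v)=(i,0,v)$. The base point of
$P$ and $J$ is $s(v_0)$.

\subsection{Proof of Theorem~\ref{thm:main}}
We need two propositions. The first describes the maps just defined, and the
second is formal.

\begin{prop}\label{prop:maps}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\hofiber(P\to J)\simeq\Embbar(S^m,\R^n)$.
\item $S\xrightarrow{s}P\xrightarrow{q}K$ is a homotopy fiber sequence.
\item The map $j$ is an equivalence. Under $J\simeq I\simeq\Omega^mV$, the map
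$s$ corresponds to $h$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:orbits}
Suppose that $K$ is grouplike.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every map $Y\to Z$ of right $K$-spaces and every base point in $Z$, the
natural map $\hofiber(Y\to Z)\to\hofiber(Y\hq K\to Z\hq K)$ is an equivalence.
\item The base component of $I\hq K$ is $B\Embbar_\p(\R^m,\R^n)$, and on base
components $I\to I\hq K$ is the map $g$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\ref{F:Hae}, $K$ is grouplike. Apply Proposition~\ref{prop:orbits}(a) to $q$.
The homotopy fiber of $q$ is $S$, and $K\hq K$ is contractible, so
\[
S\xrightarrow{s}P\to P\hq K
\]
is an equivalence. Now apply Proposition~\ref{prop:orbits}(a) to $P\to J$:
\[
\Embbar(S^m,\R^n)\simeq\hofiber(P\hq K\to J\hq K)
\simeq\hofiber\bigl(S\xrightarrow{s}J\to J\hq K\bigr).
\]
The equivariant equivalence $j$ turns the last composite into
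$S\xrightarrow{h}I\to I\hq K$. Since $S$ is connected, this is $g\circ h$ by
Proposition~\ref{prop:orbits}(b), which proves~\eqref{eq:main}.

Thus $\Embbar(S^m,\R^n)$ is a principal fibration over $S$ for the grouplike
monoid $\Embbar_\p(\R^m,\R^n)$. As $S$ is simply connected, the fiber inclusion
is a bijection on $\pi_0$. The monoid therefore permutes the components
transitively, and it acts by equivalences.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbits}]
(a) The map $Y\hq K\to Z\hq K$ lies over the connected space $BK$, and
by~\ref{F:bar} it induces $Y\to Z$ on homotopy fibers over $BK$. So the square
formed by these two maps is homotopy cartesian.

(b) The monoid $I$ is grouplike by~\ref{F:SH}. The projections $I\hq K\to BK$ and
$I\hq I\to BI$ both have homotopy fiber $I$, and $I\hq I$ is contractible. Hence
$I\hq K\simeq\hofiber(BK\to BI)$, with fiber inclusion $I\to I\hq K$. Looping
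identifies $\Omega(I\hq K)$ multiplicatively with $\hofiber(K\to I)$, and
$\Omega I\to\Omega(I\hq K)$ with the fiber inclusion that defines $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maps}]
(a) The inversion $\sigma_x(y)=x+2(y-x)/|y-x|^2$ is an involution of $S^n$ that
exchanges $x$ and $\infty$. We identify $S^m$ with the unit sphere of $\R^{m+1}$
by $\sigma_{v_0}\circ i$, the inverse stereographic projection. The map
$(f,x)\mapsto\sigma_x\circ f$ exhibits $P_r$ and $J_r$ as the pullbacks of the
fibrations
\[
\Emb(S^m,\R^n)\to\Emb(D_r,\R^n),\qquad\Imm(S^m,\R^n)\to\Imm(D_r,\R^n)
\]
along $x\mapsto\sigma_x|_{D_r}$, where $x\in\R^n\setminus D_r$. This parameter
space is star-shaped, so $P_r$ and $J_r$ are equivalent to their fibers over
$x=v_0$. The inclusion $\Emb(D_r,\R^n)\subset\Imm(D_r,\R^n)$ is an equivalence,
because the derivative at the center identifies both spaces with $V$ up to
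homotopy. Therefore $\hofiber(P_r\to J_r)\to\Embbar(S^m,\R^n)$ is an equivalence.
Now let $r\to\infty$.

(b) The map $q$ is pulled back from
$\Emb(S^m\sqcup\{*\},S^n)\to\Emb(S^m,S^n)$, so it is a fibration
by~\ref{F:fib}. Its fiber over $i$ is $\R^n\setminus\R^m$, which deformation
retracts to $S$.

(c) Write $R_u$ for the reflection in the hyperplane $u^\perp$. The derivative of
$\sigma_x$ at $y$ is $A_x(y)=2|y-x|^{-2}R_{y-x}$. Put $A=A_{v_0}$, and define
\[
\theta\colon J\to\Omega^mV,\qquad
\theta(f,x)(t)=A(t)^{-1}\circ d(\sigma_x\circ f)_t\quad(t\in\R^m).
\]
For large $t$ this equals $A(t)^{-1}A_x(t)\circ i$, which tends to $i$ uniformly
for bounded $x$. So $\theta$ is well defined. On the subspace $x=v_0$, it is the
equivalence~\ref{F:SH} for $F_0=\sigma_{v_0}\circ i$, followed by pointwise
multiplication by invertible matrices. By the proof of (a), this subspace is
equivalent to $J$. Hence $\theta$ is an equivalence.

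For $f\in I$ we have $\theta j(f)(t)=A(t)^{-1}A(f(t))\circ df_t$. The segment
from $f(t)$ to $t$ misses $v_0$, since it is either the point $t$ or lies in the
half-space $y_1>0$. Moving the argument of $A(f(t))$ along this segment deforms
$\theta j$ to the derivative $I\to\Omega^mV$. So $j$ is an equivalence, and it
remains to compare $\theta s$ with $h$.

Since $|t-v|=|t-v_0|$ for $t\in\R^m$ and $v\in S$, the adjoint of $\theta s$ is
\[
S^m\wedge S\to V,\qquad t\wedge v\mapsto R_{t-v_0}R_{t-v}\circ i.
\]
The formula $u=(t-v)/|t-v|$ identifies $S^m\wedge S$ with $S^{n-1}/H$, where
$H$ is the $m$-disc $\{u\in S^{n-1}\cap\R^{m+1}:u_{m+1}\leq0\}$. After composing
with the equivalence $S^{n-1}\to S^{n-1}/H$, our map becomes
\[
u\mapsto R_{\rho(u)}R_u\circ i,\qquad\rho(u)=u'-|u''|v_0\in H,
\]
where $u'$ and $u''$ are the components of $u$ in $\R^m$ and $(\R^m)^\perp$.
Contracting $H$ to $-v_0$ deforms it to $u\mapsto R_{v_0}R_u\circ i$. But
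$R_{v_0}R_u$ is the derivative at $u$ of the transition map
$y\mapsto R_{v_0}(y/|y|^2)$ between the two oriented stereographic charts of
$S^n$. It is thus the clutching function of $TS^n$, and $\theta s\simeq h$.
\end{proof}

\section{Codimension two}\label{s:two}

For $n-m=2$ the equivalence~\eqref{eq:main} fails \cite[Section~4.2]{TW}. Our
proof of it used the codimension only to know that $K$ is grouplike and that $S$
is connected, so it applies as soon as the non-invertible knots are discarded.
Let $K^\times\subset K$ be the union of the components that are invertible in
$\pi_0K$, and put $P^\times=q^{-1}(K^\times)$. The spaces
\[
\Embbar{}^\times_\p(\R^m,\R^n)=\hofiber(K^\times\to I),\qquad
\Embbar{}^\times(S^m,\R^n)=\hofiber(P^\times\to J)
\]
are, up to equivalence, unions of components of $\Embbar_\p(\R^m,\R^n)$ and
$\Embbar(S^m,\R^n)$.

\begin{prop}
For $n-m=2$ and $m\geq1$,
\[
\Embbar{}^\times(S^m,\R^n)\simeq\hofiber\Bigl(S^1\xrightarrow{g\circ h}
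B\Embbar{}^\times_\p(\R^m,\R^n)\Bigr).
\]
\end{prop}

\begin{proof}
The monoid $K^\times$ is grouplike and acts on $P^\times$. The map
$q\colon P^\times\to K^\times$ still has homotopy fiber $S$ over the unit. So
Proposition~\ref{prop:orbits} and the proof of~\eqref{eq:main} hold with
$K^\times$ and $P^\times$ in place of $K$ and $P$.
\end{proof}

\end{document}
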